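\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Boundary regularity by the maximum principle]{Boundary regularity for nonlocal operators of variable orders by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nonlocal operator with a radial kernel of variable orders, $V$ its renewal function, and $D$ a bounded $C^{1,1}$ open set. Kim, Kim, Lee and Lee proved that the problem $Lu=f$ in $D$, $u=0$ outside $D$, has a unique viscosity solution, and that $u\in C^V(D)$ and $u/V(d_D)\in C^\alpha(D)$. We give a short proof of these results. Each of the two regularity estimates is obtained at a single maximum point of a function of two variables. The proof uses no heat kernel or Green function estimates, no Harnack inequality, no iteration of oscillations, and no bounds on derivatives of $V$. It also removes the smoothness assumption on the kernel.
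\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $D\subset\Rn$, $n\ge1$, be a bounded $C^{1,1}$ open set and let $\phi$ be a Bernstein function. This paper concerns the boundary behavior of the solution of
\begin{equation}\label{e:pde}
\begin{cases}
-\phi(-\Delta)u=f &\text{in } D,\\
u=0 &\text{in } \Rn\setminus D.
\end{cases}
\end{equation}
That behavior was determined by Kim, Kim, Lee and Lee \cite{KKLL}. Our aim is to prove their theorems, in full generality, with little more than the maximum principle.

\subsection{Probabilistic point of view}

Write $\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\mu(dt)$. We assume that, for some $0<\alpha_1\le\alpha_2<1$ and $b_1\ge1$,
\begin{equation}\label{e:phi}
b_1^{-1}(s/r)^{\alpha_1}\le \frac{\phi(s)}{\phi(r)}\le b_1(s/r)^{\alpha_2},\qquad 1\le r\le s<\infty .
\end{equation}
This forces $b=0$. The operator $-\phi(-\Delta)$ then generates a pure jump subordinate Brownian motion, whose L\'evy density is
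\begin{equation}\label{e:j}
J(r)=\int_{(0,\infty)}(4\pi t)^{-n/2}e^{-r^2/4t}\,\mu(dt).
\end{equation}
Probability supplies two things below. One is a formula for the solution. The other is the renewal function $V$, an increasing function of one variable such that $V(x_n)$ is harmonic in the upper half-space. When $\phi(\lambda)=\lambda^s$, it is a multiple of $t_+^s$.

\subsection{Analytic point of view}

Write $J(h)=J(|h|)$ for $h\in\Rn$ and consider
\begin{equation}\label{e:L}
Lv(x)=\lim_{s\downarrow0}\int_{|h|>s}\big(v(x+h)-v(x)\big)J(h)\,dh .
\end{equation}
For the kernel \eqref{e:j} this is $-\phi(-\Delta)$. We say that $Lv(x)$ \emph{exists} if the integrals converge absolutely and the limit is finite. The general form of \eqref{e:pde} is
\begin{equation}\label{e:pde1}
Lu=f\ \text{ in } D,\qquad u=0\ \text{ in } \Rn\setminus D .
\end{equation}
As in \cite{KKLL}, a \emph{viscosity solution} of \eqref{e:pde1} is a continuous function $u$ on $\Rn$, vanishing outside $D$, with the following property. Let $x\in D$, and let $v$ be a bounded Borel function which is $C^2$ near $x$ and satisfies $v(x)=u(x)$. If $v>u$ on $\Rn\setminus\{x\}$, then $Lv(x)\ge f(x)$. If $v<u$ there, then $Lv(x)\le f(x)$.

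The following formal computation motivates our approach. Suppose that $w$ behaves like $V(d_D)$ and that $Lw$ is bounded. Then $q=u/w$ satisfies
\[
\mathrm{P.V.}\int\big(q(x+h)-q(x)\big)\,w(x+h)J(h)\,dh=f(x)-q(x)Lw(x).
\]
Although $w$ vanishes on $\partial D$, its average over $B(x,r)$ is comparable to $w(x)+V(r)$ for every $x\in D$. So the new kernel is nondegenerate at all points and scales, and $q$ can be estimated without separating the boundary from the interior.

\subsection{History}

For the fractional Laplacian, both theorems below are due to Ros-Oton and Serra \cite{ROS1}, who adapted Krylov's boundary method. The case of variable orders was settled in \cite{KKLL}. There the $C^V$ estimate comes from bounds for the Dirichlet heat kernel, its gradient and the Green function. The quotient is treated with a barrier built from bounds on $V'$ and $V''$, a subsolution, the Harnack inequality and an induction over scales.

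More recently, Grube and Ros-Oton \cite{GR} treated all symmetric L\'evy operators with symbol comparable to $|\xi|^{2s}$, in less regular domains. They use interior estimates, a dyadic iteration, a Liouville theorem and compactness. Their class contains nonradial kernels, but not kernels of variable orders. A blow-up argument is also used in \cite{CCH}, for the symbol $|\xi|^{2s}\ln|\xi|^2$.

Several of our tools are borrowed. Barriers obtained by composing $V$ with a distance function go back to \cite{KSV} and were developed in \cite{BGR2}. Doubling the variables to prove H\"older estimates is the method of Ishii and Lions \cite{IL}, carried over to nonlocal equations in \cite{BCI}. The use of a small exponent to make the tails negligible is from Silvestre \cite{Sil}, and the gain from long jumps near a boundary is exploited in \cite{ROS2}. Our reflection argument is the maximum principle for antisymmetric functions \cite{JW}. Reflection was used for gradient estimates in \cite{KR}, and odd one-dimensional supersolutions serve as moduli of continuity in \cite{KNV,AC}.

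What we have not found in earlier work is the doubling argument for the quotient (Section \ref{s:B}), the use of the odd extension of $V$ (Section \ref{s:reflection}), and a barrier estimate that needs no control of $V'$ (Section \ref{s:barrier}).

\subsection{Notation}

We put $d_D(x)=\dist(x,\Rn\setminus D)$ and $a\wedge b=\min\{a,b\}$. The space $C(D)$ consists of the bounded continuous functions on $D$, with the supremum norm. For a positive function $\omega$, the space $C^\omega(D)$ has the norm
\[
\|v\|_{C^\omega(D)}=\|v\|_{C(D)}+\sup_{x,y\in D,\ x\ne y}\frac{|v(x)-v(y)|}{\omega(|x-y|)},
\]
and $C^\alpha(D)$ is the case $\omega(r)=r^\alpha$. The letters $c,C$ denote positive constants that depend only on $n$, $D$ and the operator, and $a\asymp b$ means $ca\le b\le Ca$. A function $v$ is \emph{$C^{1,1}$ at $x$} if $v(x+h)=v(x)+p\cdot h+O(|h|^2)$ for some $p\in\Rn$.

We use the $C^{1,1}$ property of $D$ only through the ball condition \cite[Section 2]{AKSZ}. It says that there is $\rho>0$ such that each $z\in\partial D$ has a unit normal $\nu$ with
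\begin{equation}\label{e:balls}
B(z+\rho\nu,\rho)\subset D,\qquad B(z-\rho\nu,\rho)\cap D=\emptyset .
\end{equation}
If $z$ is a boundary point nearest to $x\in D$, then $x=z+d_D(x)\nu$, because $B(x,d_D(x))$ is tangent to the exterior ball.

\subsection{Main theorems}

The following are Theorems 1.1 and 1.2 of \cite{KKLL}, without the additional hypothesis made there on the L\'evy density.

\begin{theorem}[H\"older estimate]\label{t:A}
Let $D$ be a bounded $C^{1,1}$ open set and let $\phi$ satisfy \eqref{e:phi}. For every $f\in C(D)$, problem \eqref{e:pde} has exactly one viscosity solution $u$. With $\overline\phi(r)=\phi(r^{-2})^{-1/2}$, it satisfies
\[
\|u\|_{C^{\overline\phi}(D)}\le C\|f\|_{C(D)},\qquad C=C(n,D,\phi).
\]
\end{theorem}

\begin{theorem}[Estimate of the quotient]\label{t:B}
In the setting of Theorem \ref{t:A}, there are $\alpha>0$ and $C>0$, depending only on $n$, $D$ and $\phi$, such that
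\[
\Big\|\frac{u}{V(d_D)}\Big\|_{C^\alpha(D)}\le C\|f\|_{C(D)}.
\]
\end{theorem}

Section \ref{s:P} states both theorems for a larger class of kernels and lists what we need about $V$. The first theorem is proved in Section \ref{s:H} and the second in Section \ref{s:B}. Apart from standard facts on L\'evy processes, the only quoted input about the operator is Lemma \ref{l:quoted}, which does not involve the domain.

\section{Preliminaries}\label{s:P}

\subsection{L\'evy processes}

From now on $J:(0,\infty)\to(0,\infty)$ is any non-increasing function with $\int(1\wedge|h|^2)J(h)\,dh<\infty$, and $L$ is given by \eqref{e:L}. Let $X$ be the L\'evy process started at $0$ with
\[
\E e^{i\xi\cdot X_t}=e^{-t\Phi(|\xi|)},\qquad \Phi(|\xi|)=\int_{\Rn}(1-\cos\xi\cdot h)J(h)\,dh .
\]
We assume that, for some $0<\alpha_1\le\alpha_2<1$ and $a_1\ge1$,
\begin{equation}\label{e:Phi}
a_1^{-1}(s/r)^{2\alpha_1}\le\frac{\Phi(s)}{\Phi(r)}\le a_1(s/r)^{2\alpha_2},\qquad 1<r\le s<\infty .
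\end{equation}
Then $e^{-t\Phi}$ is integrable, so $X_t$ and its one-dimensional projections have densities.

\begin{theorem}\label{t:1}
Let $D$ be a bounded $C^{1,1}$ open set and assume \eqref{e:Phi}. For every $f\in C(D)$, problem \eqref{e:pde1} has exactly one viscosity solution $u$, and
\[
\|u\|_{C^V(D)}\le C\|f\|_{C(D)},\qquad C=C(n,D,\Phi).
\]
The same holds with $V(r)$ replaced by $\Phi(1/r)^{-1/2}$ or by $\big(J(1)/(r^nJ(r))\big)^{1/2}$.
\end{theorem}

\begin{theorem}\label{t:2}
In the setting of Theorem \ref{t:1}, there are $\alpha>0$ and $C>0$, depending only on $n$, $D$ and $\Phi$, such that $\|u/V(d_D)\|_{C^\alpha(D)}\le C\|f\|_{C(D)}$.
\end{theorem}

\begin{remark}
The kernel \eqref{e:j} is positive and decreasing, with $\Phi(r)=\phi(r^2)$. Hence these statements contain Theorems \ref{t:A} and \ref{t:B}. They also contain Theorems 2.1 and 2.2 of \cite{KKLL}, which assume in addition a comparison between $J(r)$ and $J(r+1)$ and the monotonicity of $-J'(r)/r$. Here $J$ need not be continuous.
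\end{remark}

\subsection{Renewal function}

Let $Z$ be a coordinate of $X$ and let $H$ be its ascending ladder height process, normalized as in \cite[Section 2.2]{BGR2}. The renewal function is $V(t)=\int_0^\infty\P(H_s\le t)\,ds$. We also put
\[
\sP(r)=\int_{\Rn}\big(1\wedge |h|^2/r^2\big)J(h)\,dh .
\]

\begin{lemma}\label{l:quoted}\leavevmode
\begin{enumerate}
\item[(a)] $V$ vanishes on $(-\infty,0]$. On $[0,\infty)$ it is continuous, strictly increasing, unbounded and subadditive. In particular, $|V(t)-V(s)|\le V(|t-s|)$ for all $s,t\in\R$.
\item[(b)] $V(r)^{-2}\asymp\sP(r)\asymp\Phi(1/r)$ for $r>0$.
\item[(c)] If $I$ is an open interval with compact closure in $(0,\infty)$, $a\in I$, and $T$ is the exit time of $a+Z$ from $I$, then $\E V(a+Z_T)=V(a)$.
\end{enumerate}
\end{lemma}

For (a) see \cite[Section 2.2]{BGR2}. Part (b) is \cite[Proposition 2.4]{BGR2} together with \cite[Corollary 3]{BGR1}. Part (c) is Silverstein's theorem \cite[Theorem 2]{Slv}, in the form recalled in \cite[Section 2.2]{BGR2}.

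Throughout, $R=2\diam D+3$ and $\beta=\alpha_1/2$. The next lemma records standard consequences of (a) and (b).

\begin{lemma}\label{l:kernel}
For $0<r\le s\le R$ we have
\begin{gather}
c(s/r)^{\alpha_1}\le V(s)/V(r)\le C(s/r)^{\alpha_2},\label{e:scal}\\
J(r)\asymp r^{-n}V(r)^{-2},\label{e:JV}\\
\int_{|h|\le R}\Big(\frac{|h|}r\wedge\frac{|h|^\beta}{r^\beta}\Big)V(|h|)J(h)\,dh\le \frac C{V(r)}.\label{e:int}
\end{gather}
Moreover,
\begin{equation}\label{e:tail}
\int_{|h|>1}V(|h|)J(h)\,dh<\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $s<1$, \eqref{e:scal} follows from \eqref{e:Phi} and Lemma \ref{l:quoted}(b). It extends to $s\le R$ by monotonicity.

Since $J$ is non-increasing, $\sP(r)\ge cr^nJ(r)$, which gives the upper bound in \eqref{e:JV}. For the lower bound let $0<r\le\theta<1$, and split the integral $\sP(r)$ at $|h|=\theta r$ and $|h|=r/\theta$:
\[
\sP(r)\le\theta^2\sP(\theta r)+C(r/\theta)^nJ(\theta r)+\sP(r/\theta)
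\le C(\theta^{2-2\alpha_2}+\theta^{2\alpha_1})\sP(r)+C(r/\theta)^nJ(\theta r).
\]
Fixing $\theta$ small gives the lower bound on $(0,\theta^2]$. On $[\theta^2,R]$ it follows from $J(R)>0$.

By \eqref{e:JV} and \eqref{e:scal}, the left side of \eqref{e:int} is at most
\[
C\int_0^R\Big(\frac tr\wedge\frac{t^\beta}{r^\beta}\Big)\frac{dt}{tV(t)}
\le\frac C{V(r)}\Big(\int_0^1t^{-\alpha_2}\,dt+\int_1^\infty t^{\beta-\alpha_1-1}\,dt\Big).
\]
Finally, the set $\{h:V(|h|)>t\}$ has $J(h)\,dh$-measure at most $\sP(V^{-1}(t))\le Ct^{-2}$. Integrating in $t$ gives \eqref{e:tail}.
\end{proof}

We recall Dynkin's description of $L$. Let $T_s=\inf\{t:|X_t|\ge s\}$. If $v$ is Borel, is $C^2$ near $x$, and is bounded by a multiple of $1+V(|\cdot|)$, then
\begin{equation}\label{e:dynkin}
Lv(x)=\lim_{s\downarrow0}\frac{\E v(x+X_{T_s})-v(x)}{\E T_s}.
\end{equation}
Indeed, write $v$ as the sum of a $C_c^2$ function and a function vanishing near $x$. Dynkin's formula for the first and the Ikeda--Watanabe formula \cite{IW} for the second show that the numerator is $\E\int_0^{T_s}Lv(x+X_t)\,dt$ for small $s$. By \eqref{e:tail} and dominated convergence, $Lv$ is continuous at $x$.

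To avoid any question about the smoothness of $V$, we mollify it. Fix $0\le\psi\in C_c^\infty(0,1)$ with integral $1$, and for $0<\eps<1$ put
\[
V_\eps(t)=\int_0^1V(t+\eps s)\psi(s)\,ds .
\]
This function is smooth and non-decreasing, and
\begin{equation}\label{e:Veps}
V_\eps(0)>0,\qquad V(t)\le V_\eps(t)\le V(t+\eps),\qquad |V_\eps(t)-V_\eps(s)|\le V(|t-s|).
\end{equation}
Moreover, if $\ell$ is affine on $\Rn$ with $|\nabla\ell|=1$, then
\begin{equation}\label{e:harm}
L(V_\eps\circ\ell)=0\quad\text{in }\{\ell>0\}.
\end{equation}
To see this, note that $\nabla\ell\cdot X$ has the law of $Z$ and does not leave $(-s,s)$ before $T_s$. By Lemma \ref{l:quoted}(c) and the strong Markov property, $\E V(a+\nabla\ell\cdot X_{T_s})=V(a)$ for all $a>s$. Averaging in $a$ gives the same identity for $V_\eps$, and \eqref{e:dynkin} yields \eqref{e:harm}.

No constant below depends on $\eps$.

\section{H\"older regularity up to the boundary}\label{s:H}

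\subsection{Existence and uniqueness}

The arguments of this subsection are standard and are included for completeness. The first lemma is essentially \cite[Lemma 3.3]{CS}. It lets us compute pointwise with viscosity solutions.

\begin{lemma}\label{l:touch}
Let $u$ be a viscosity solution of \eqref{e:pde1}, and let $v$ be $C^{1,1}$ at $x\in D$ with $v(x)=u(x)$. If $v\ge u$ near $x$, then $Lu(x)$ exists and $Lu(x)\ge f(x)$. If $v\le u$ near $x$, then $Lu(x)$ exists and $Lu(x)\le f(x)$.
\end{lemma}

\begin{proof}
By symmetry we may assume $v\ge u$. Choose $P(x+h)=u(x)+p\cdot h+N|h|^2$ with $P>u$ in a punctured neighborhood of $x$. For small $s$, take the test function equal to $P$ in $B(x,s)$ and to $u+\gamma$ elsewhere, and let $\gamma\downarrow0$. We get
\[
f(x)\le N\int_{|h|<s}|h|^2J(h)\,dh+\int_{|h|>s}\big(u(x+h)-u(x)\big)J(h)\,dh .
\]
Since $P\ge u$, the right side decreases as $s\downarrow0$, so it has a finite limit. Its first term tends to $0$.
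\end{proof}

\begin{proposition}\label{p:exist}
For $f\in C(D)$, problem \eqref{e:pde1} has exactly one viscosity solution $u$, and $|u|\le C\|f\|_{C(D)}$.
\end{proposition}

\begin{proof}
\emph{Existence.} Let $\tau_x=\inf\{t\ge0:x+X_t\notin D\}$ and
\[
u(x)=-\E\int_0^{\tau_x}f(x+X_t)\,dt .
\]
Every $\tau_x$ is bounded by the time of the first jump longer than $\diam D$. That time is exponential with rate $\lambda_D=\int_{|h|>\diam D}J(h)\,dh>0$. Hence $|u|\le\|f\|_{C(D)}/\lambda_D$.

By the Markov property,
\[
|u(x)-\E u(x+X_t)|\le t\|f\|_{C(D)}+\P(\tau_x\le t)\sup|u| ,
\]
which tends to $0$ as $t\downarrow0$, locally uniformly in $D$. The function $\E u(\cdot+X_t)$ is continuous because $X_t$ has a density. So $u$ is continuous in $D$.

Now let $z\in\partial D$ and let $B$ be the exterior ball in \eqref{e:balls}. By isotropy, $\P(z+X_t\in B)\to1/2$ as $t\downarrow0$. By Blumenthal's zero-one law, $z+X$ almost surely visits $B$ at arbitrarily small times. As $B$ is open, $\tau_x\to0$ almost surely when $x\to z$. Dominated convergence gives $u(x)\to0$.

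For $x\in D$ and small $s$, the strong Markov property gives
\[
\E u(x+X_{T_s})-u(x)=\E\int_0^{T_s}f(x+X_t)\,dt=\big(f(x)+o(1)\big)\E T_s .
\]
Comparing this with \eqref{e:dynkin} for a test function shows that $u$ is a viscosity solution.

\emph{Uniqueness.} Suppose that $u_1,u_2$ are solutions and $\theta=\max(u_1-u_2)>0$. Let $(x_k,y_k)$ maximize $u_1(x)-u_2(y)-k|x-y|^2$ over $\Rn\times\Rn$. The maximum is at least $\theta$. Hence $|x_k-y_k|\to0$, and for large $k$ both points lie in a fixed compact subset of $D$. The function $g(h)=u_1(x_k+h)-u_2(y_k+h)$ has its maximum $g(0)\ge\theta$ at the origin and vanishes for $|h|>\diam D$. By Lemma \ref{l:touch},
\[
f(x_k)-f(y_k)\le Lu_1(x_k)-Lu_2(y_k)=Lg(0)\le-\lambda_D\theta .
\]
This is false for large $k$.
\end{proof}

In the rest of the paper $u$ is this solution. By linearity we assume $\|f\|_{C(D)}\le1$.

\subsection{Barrier}\label{s:barrier}

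Let $\delta(x)=d_D(x)-\dist(x,D)$ be the signed distance, which is $1$-Lipschitz. Fix $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$ and $\eta=1$ on $\{d_D\ge\rho/4\}$. Define
\[
w=w_\eps=(1-\eta)V_\eps(\delta)+\eta .
\]
By \eqref{e:Veps}, $w$ is positive on $\overline D$, lies between $0$ and $V(\eps)$ outside $D$, and vanishes where $\delta\le-1$. As $\eps\downarrow0$ it converges to
\begin{equation}\label{e:w0}
w_0=(1-\eta)V(d_D)+\eta\asymp V(d_D),
\end{equation}
and $w\ge w_0$. Since $1\wedge r\le CV(r)$, we also have
\begin{equation}\label{e:wmod}
|w(x)-w(y)|\le CV(|x-y|),\qquad x,y\in\Rn .
\end{equation}
Finally,
\begin{equation}\label{e:avg}
m(x,r):=\frac1{|B(x,r)|}\int_{B(x,r)}w\ \ge\ cV(r),\qquad x\in D,\quad 0<r\le\diam D .
\end{equation}
Indeed, let $s=(r\wedge\rho)/4\ge cr$. Moving along the inner normal if necessary, we find $z$ with $|z-x|\le2s$ and $d_D(z)\ge2s$. Then $w\ge cV(s)\ge cV(r)$ on $B(z,s)\subset B(x,r)$.

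\begin{proposition}\label{p:barrier}
The function $w$ is $C^{1,1}$ at every point of $D$, and $|Lw|\le C$ in $D$.
\end{proposition}

\begin{proof}
Put $W=V_\eps(\delta)$. First let $x\in D$ with $d:=d_D(x)\le\rho/2$, and write $x=z+d\nu$ with $z\in\partial D$. By \eqref{e:balls},
\[
\rho-|h-(\rho-d)\nu|\le\delta(x+h)\le|h+(\rho+d)\nu|-\rho .
\]
The inequality $|a+h|\le|a|+a\cdot h/|a|+|h|^2/(2|a|)$ therefore gives
\begin{equation}\label{e:flat}
|\delta(x+h)-d-\nu\cdot h|\le|h|^2/\rho .
\end{equation}
So $W$ is $C^{1,1}$ at $x$. Subtracting the half-space solution \eqref{e:harm}, we obtain
\[
|LW(x)|\le\int_{\Rn}\big|V_\eps(\delta(x+h))-V_\eps(d+\nu\cdot h)\big|J(h)\,dh .
\]
The absolute value is at most $V(2|h|)$, so the region $|h|>1$ contributes at most $C$ by \eqref{e:tail}.

Consider a shell $r/2<|h|\le r\le1$ and put $a=r^2/\rho$. By \eqref{e:flat} and monotonicity, the absolute value is at most $V_\eps(d+t+a)-V_\eps(d+t-a)$, where $t=\nu\cdot h$. The key point is that $a$ and $r$ can be interchanged:
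\[
\int_{-r}^r\big(V_\eps(d+t+a)-V_\eps(d+t-a)\big)\,dt=\int_{-a}^a\big(V_\eps(d+t+r)-V_\eps(d+t-r)\big)\,dt\le2aV(2r).
\]
The equality is seen by writing both sides in terms of a primitive of $V_\eps$. By Fubini's theorem, \eqref{e:JV} and \eqref{e:scal}, the shell contributes at most
\[
CJ(r/2)\,r^{n-1}\,r^2V(r)\le\frac{Cr}{V(r)}\le Cr^{1-\alpha_2}.
\]
Summing over $r=2^{-k}$, $k\ge0$, gives $|LW(x)|\le C$.

Now let $x\in D$ be arbitrary and put $\zeta=1-\eta$, so that $w=1+\zeta(W-1)$. If $d_D(x)>\rho/2$, then $w=1$ near $x$. Thus $w$ is $C^{1,1}$ at $x$ in either case, and
\[
Lw(x)=\zeta(x)LW(x)+(W(x)-1)L\zeta(x)+\int\big(\zeta(x+h)-\zeta(x)\big)\big(W(x+h)-W(x)\big)J(h)\,dh ,
\]
where the first term is absent if $\zeta(x)=0$. The first two terms are bounded. The last is at most $C\int(1\wedge|h|)V(|h|)J(h)\,dh$ in absolute value, which is finite by \eqref{e:int} and \eqref{e:tail}.
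\end{proof}

\begin{lemma}\label{l:decay}
There is $M=M(n,D,\Phi)>0$ such that $|u|\le Mw$ on $\Rn$ for every $\eps$. Consequently $|u|\le CV(d_D)$.
\end{lemma}

\begin{proof}
Suppose that $N=\max_{\overline D}u/w$ is positive. It is attained at some $x\in D$. The function $g=Nw-u$ is nonnegative on $\Rn$ and $g(x)=0$. By Lemma \ref{l:touch} and Proposition \ref{p:barrier}, $Lg(x)\le CN+1$. On the other hand, for $0<r\le\diam D$, the bounds \eqref{e:JV}, \eqref{e:avg} and $|u|\le C$ give
\[
Lg(x)=\int g(z)J(z-x)\,dz\ge J(r)\int_{B(x,r)}(Nw-u)\ge\frac{cN}{V(r)}-\frac C{V(r)^2}.
\]
Fixing $r$ small, we obtain $N\le C$. The same argument applies to $-u$. For the last assertion let $\eps\downarrow0$ and use \eqref{e:w0}.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}\label{s:reflection}

We claim that, for a large constant $K$ independent of $\eps$,
\[
F(x,y):=u(x)-u(y)-KV_\eps(|x-y|/2)\le0,\qquad x,y\in\Rn .
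\]
If $x$ or $y$ is outside $D$, Lemma \ref{l:decay} gives $|u(x)-u(y)|\le CV(|x-y|)\le 2CV(|x-y|/2)$, so the inequality holds for large $K$. If the claim fails, then $F$ therefore has a positive maximum at some $(x,y)\in D\times D$, and $x\ne y$. Freezing each variable in turn, we see that $u$ is touched from above at $x$ and from below at $y$ by smooth functions. Lemma \ref{l:touch} gives
\begin{equation}\label{e:xy}
Lu(x)-Lu(y)\ge-2 .
\end{equation}

Let $z\mapsto\bar z$ be the reflection that exchanges $x$ and $y$. Let $\ell$ be the signed distance to its fixed hyperplane, with $\ell(x)>0$, and put $\HH=\{\ell>0\}$. Define the antisymmetric functions
\[
\omega=\sgn(\ell)\,V_\eps(|\ell|),\qquad g(z)=u(z)-u(\bar z)-K\omega(z).
\]
The difference $V_\eps\circ\ell-\omega$ vanishes on $\HH$ and is at least $V(|\ell|)$ elsewhere. Hence, by \eqref{e:harm},
\begin{equation}\label{e:omega}
L\omega(x)\le-\int_{\{\ell<0\}}V(|\ell(z)|)J(z-x)\,dz\le-c .
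\end{equation}
Here we kept only a unit ball contained in $\{\ell<-1\}\cap B(x,R)$.

For $z\in\HH$ we have $|z-\bar z|=2\ell(z)$, and so $g(z)=F(z,\bar z)\le F(x,y)=g(x)$. Also $J(z-x)\ge J(\bar z-x)$ for $z\in\HH$. Folding the integral onto $\HH$ gives
\[
Lg(x)=\int_\HH\big(g(z)-g(x)\big)\big(J(z-x)-J(\bar z-x)\big)\,dz-2g(x)\int_\HH J(\bar z-x)\,dz\le0 .
\]
But $L$ commutes with the reflection, so \eqref{e:xy} and \eqref{e:omega} give
\[
Lg(x)=Lu(x)-Lu(y)-KL\omega(x)\ge cK-2 .
\]
This is a contradiction for large $K$, and the claim follows.

Letting $\eps\downarrow0$, we obtain $|u(x)-u(y)|\le KV(|x-y|)$. Together with Proposition \ref{p:exist}, this proves the theorem for the modulus $V$. The other two moduli are comparable to $V$ on $(0,R]$, by Lemma \ref{l:quoted}(b) and \eqref{e:JV}. \qed

\section{Boundary regularity}\label{s:B}

\subsection{A test function}

For a unit vector $e$ put
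\[
\chi_e(h)=\begin{cases}e\cdot h+|h|^2 &\text{if } |h|\le1,\\ \beta^{-1}|h|^\beta &\text{if } |h|>1.\end{cases}
\]
Then
\begin{equation}\label{e:chi}
\chi_e\ge-\tfrac14,\qquad\text{and}\qquad |e+h|^\alpha-1\le\alpha\chi_e(h)\quad\text{for } 0<\alpha\le\beta .
\end{equation}
The second inequality follows from $(1+t)^\gamma\le1+\gamma t$, valid for $t\ge-1$ and $0<\gamma\le1$. For $|h|\le1$ apply this to $(1+2e\cdot h+|h|^2)^{\alpha/2}$. For $|h|>1$ use $|e+h|^\alpha\le(1+|h|^\beta)^{\alpha/\beta}$.

\begin{lemma}\label{l:test}
Let $x\in D$, $0<r\le\diam D$, $|e|=1$ and $b(z)=\chi_e((z-x)/r)$. Then
\[
L(wb)(x)\le C\,\frac{w(x)+V(r)}{V(r)^2}.
\]
\end{lemma}

\begin{proof}
Since $b(x)=0$, we must bound the principal value of $\int\chi_e(h/r)w(x+h)J(h)\,dh$. The integrand vanishes for $|h|>R$.

On $|h|\le r$ write $w(x+h)=w(x)+(w(x+h)-w(x))$. The odd part of $\chi_e$ cancels against the first summand, and $|\chi_e(h/r)|\le2|h|/r$. By \eqref{e:wmod} and \eqref{e:int}, this region contributes at most
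\[
w(x)\sP(r)+C\int_{|h|\le r}\frac{|h|}rV(|h|)J(h)\,dh\le\frac{Cw(x)}{V(r)^2}+\frac C{V(r)} .
\]
On $r<|h|\le R$, \eqref{e:wmod} gives $w(x+h)\le C(w(x)+V(r))V(|h|)/V(r)$, and we apply \eqref{e:int} again.
\end{proof}

\subsection{Proof of Theorem \ref{t:2}}

Let $M$ be the constant of Lemma \ref{l:decay} and put $\kappa=2MV(\eps)$. On the bounded open set $\Omega=\{w>0\}\supset\overline D$ define
\[
q_\pm=\frac{u\pm\kappa}w .
\]
The shift by $\kappa$ serves only to keep maximum points inside $D$. We claim that, for suitable $\alpha\in(0,\beta]$ and $K>0$ independent of $\eps$,
\begin{equation}\label{e:claim}
F(x,y):=q_-(x)-q_+(y)-K|x-y|^\alpha\le0,\qquad x,y\in\Omega .
\end{equation}

Suppose that \eqref{e:claim} fails. Since $F(x,y)\le2M-\kappa/w(x)-\kappa/w(y)$, positivity of $F$ forces $w(x),w(y)>V(\eps)$. The set $\{w\ge V(\eps)\}$ is compact, so $F$ attains a positive maximum at some $(x,y)$. At this point
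\[
x,y\in D,\qquad x\ne y,\qquad |q_-(x)|,\ |q_+(y)|\le3M .
\]
Put
\[
r=|x-y|,\qquad e=\frac{x-y}r,\qquad A=Kr^\alpha,\qquad m=m(x,r).
\]
Then $q_-(x)-q_+(y)>A$. By \eqref{e:avg} and \eqref{e:wmod},
\begin{equation}\label{e:m}
w(x)+w(y)+V(r)\le Cm .
\end{equation}

Let $b_1(z)=\chi_e((z-x)/r)$ and $b_2(z)=\chi_{-e}((z-y)/r)$. For $z\in\Omega$, the inequalities $F(z,y)\le F(x,y)$ and $F(x,z)\le F(x,y)$, combined with \eqref{e:chi}, give
\[
q_-(z)\le q_-(x)+\alpha Ab_1(z),\qquad q_+(z)\ge q_+(y)-\alpha Ab_2(z).
\]
Multiplying by $w$, and noting that $u=w=0$ outside $\Omega$, we find that $v_2\le u\le v_1$ on $\Rn$, where
\[
v_1=\kappa+w\big(q_-(x)+\alpha Ab_1\big),\qquad v_2=-\kappa+w\big(q_+(y)-\alpha Ab_2\big).
\]
The function $v_1$ equals $u$ at $x$ and is $C^{1,1}$ there. The same holds for $v_2$ at $y$. We now estimate
\[
S=L(v_1-u)(x)+L(u-v_2)(y)
\]
from both sides.

By Lemma \ref{l:touch}, $Lu(x)\ge-1$ and $Lu(y)\le1$. Proposition \ref{p:barrier}, Lemma \ref{l:test} and \eqref{e:m} then give
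\begin{equation}\label{e:up}
S\le2+3M\big(|Lw(x)|+|Lw(y)|\big)+\alpha A\big(L(wb_1)(x)+L(wb_2)(y)\big)\le C_1+C_1\alpha\,\frac{Am}{V(r)^2}.
\end{equation}

For the lower bound, observe that $b_1,b_2\ge-1/4$ implies
\[
v_1-v_2\ge w\,(A-\alpha A/2)\ge Aw/2\quad\text{on }\Rn .
\]
The functions $v_1-u$ and $u-v_2$ are nonnegative and vanish at $x$ and $y$ respectively. For $z\in B(x,r)$, both $J(z-x)$ and $J(z-y)$ are at least $J(2r)$. Therefore, by \eqref{e:JV},
\begin{equation}\label{e:low}
\begin{split}
S&=\int(v_1-u)(z)J(z-x)\,dz+\int(u-v_2)(z)J(z-y)\,dz\\
&\ge J(2r)\int_{B(x,r)}(v_1-v_2)\ \ge\ c_1\frac{Am}{V(r)^2}.
\end{split}
\end{equation}

The constants $c_1$ and $C_1$ do not depend on $\alpha$, $K$ or $\eps$. Choose $\alpha=\beta\wedge\frac{c_1}{2C_1}$. Then \eqref{e:up}, \eqref{e:low}, \eqref{e:m} and \eqref{e:scal} yield
\[
Kr^\alpha=A\le C\frac{V(r)^2}m\le CV(r)\le Cr^{\alpha_1}\le Cr^\alpha .
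\]
This is impossible for large $K$, which proves \eqref{e:claim}.

Let $\eps\downarrow0$. Then $\kappa\to0$ and $w\to w_0$, so \eqref{e:claim} and Lemma \ref{l:decay} give $\|u/w_0\|_{C^\alpha(D)}\le M+K$. Finally,
\[
\frac u{V(d_D)}=\frac u{w_0}\Big(1-\eta+\frac\eta{V(d_D)}\Big).
\]
The last factor belongs to $C^{\alpha_1}(D)$, because $\eta\in C_c^\infty(D)$ and
\[
|V(d_D(x))-V(d_D(y))|\le V(|x-y|)\le C|x-y|^{\alpha_1},\qquad x,y\in D .
\]
Since $\alpha\le\alpha_1$, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{AKSZ} H. Aikawa, T. Kilpel\"ainen, N. Shanmugalingam and X. Zhong, \emph{Boundary Harnack principle for $p$-harmonic functions in smooth Euclidean domains}, Potential Anal. 26 (2007), 281--301.

\bibitem{AC} B. Andrews and S. Chen, \emph{Modulus of continuity for solutions of non-local heat equations}, arXiv:2507.19023.

\bibitem{BCI} G. Barles, E. Chasseigne and C. Imbert, \emph{H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations}, J. Eur. Math. Soc. 13 (2011), 1--26.

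\bibitem{BGR1} K. Bogdan, T. Grzywny and M. Ryznar, \emph{Density and tails of unimodal convolution semigroups}, J. Funct. Anal. 266 (2014), 3543--3571.

\bibitem{BGR2} K. Bogdan, T. Grzywny and M. Ryznar, \emph{Barriers, exit time and survival probability for unimodal L\'evy processes}, Probab. Theory Related Fields 162 (2015), 155--198; arXiv:1307.0270.

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. 62 (2009), 597--638.

\bibitem{CCH} H. Chen, R. Chen and D. Hauer, \emph{Sharp boundary regularity for the fractional-logarithmic Laplacian}, arXiv:2611.40850.

\bibitem{GR} F. Grube and X. Ros-Oton, \emph{Boundary regularity for general elliptic operators of order $2s$}, arXiv:2605.18711.

\bibitem{IW} N. Ikeda and S. Watanabe, \emph{On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes}, J. Math. Kyoto Univ. 2 (1962), 79--95.

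\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{JW} S. Jarohs and T. Weth, \emph{Symmetry via antisymmetric maximum principles in nonlocal problems of variable order}, Ann. Mat. Pura Appl. 195 (2016), 273--291.

\bibitem{KKLL} M. Kim, P. Kim, J. Lee and K.-A. Lee, \emph{Boundary regularity for nonlocal operators with kernels of variable orders}, J. Funct. Anal. 277 (2019), 279--332; arXiv:1804.01716.

\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v{c}ek, \emph{Two-sided Green function estimates for killed subordinate Brownian motions}, Proc. Lond. Math. Soc. 104 (2012), 927--958.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007), 445--453.

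\bibitem{KR} T. Kulczycki and M. Ryznar, \emph{Gradient estimates of harmonic functions and transition densities for L\'evy processes}, Trans. Amer. Math. Soc. 368 (2016), 281--318.

\bibitem{ROS1} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014), 275--302.

\bibitem{ROS2} X. Ros-Oton and J. Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. 51 (2019), 315--331.

\bibitem{Slv} M. L. Silverstein, \emph{Classification of coharmonic and coinvariant functions for a L\'evy process}, Ann. Probab. 8 (1980), 539--575.

\bibitem{Sil} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. 55 (2006), 1155--1174.

\end{thebibliography}

\end{document}
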